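# Split extensions by a small ideal, without the UCT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal W$ be the Razak–Jacelon algebra and $\mathcal R$ the hyperfinite II$_1$ factor. For every separable nuclear C\*-algebra $A$ we prove that $\mathrm{Ext}(A,\mathcal W)\cong KK(A,\mathcal R)$, and that the split extensions correspond exactly to the classes of non-unital embeddings $A\to\mathcal R$. The main step is a Voiculescu theorem for $M(B)$, where $B$ is any non-unital, separable, simple, exact, stably finite, $\mathcal Z$-stable C\*-algebra with continuous scale. It classifies the essential nuclear homomorphisms from a separable exact algebra into $M(B)$ by their traces. Neither the UCT nor quasidiagonality is assumed.

## 1. Introduction

Homomorphisms are \*-homomorphisms. We write $\mathcal C(B)=M(B)/B$, with quotient map $q$. The algebra $A^+$ is $A$ with a new unit adjoined. $\mathrm{Ext}(A,B)$ denotes the set of non-unital essential extensions modulo conjugation by unitaries of $M(B)$. These extensions are the injective homomorphisms $\beta:A\to\mathcal C(B)$ with $1\notin\beta(A)$.

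### Previous results

Lin and Ng [LN, Theorem 1.1] consider separable nuclear algebras $A$ that satisfy the UCT and embed in $\mathcal W$. They prove
$$\mathrm{Ext}(A,\mathcal W)\cong KK(A,\mathcal C(\mathcal W))\cong\mathrm{Hom}(K_0(A),\mathbb R),$$
and they describe the split extensions in terms of faithful traces. The strongest later results that I know are due to Gabe, Lin and Ng [GLN].

1. If $A$ is separable and nuclear, and $B$ is non-unital, $\sigma$-unital and simple with continuous scale, then $\beta\mapsto KK(\beta)$ is an isomorphism
$$\mathrm{Ext}(A,B)\cong KK(A,\mathcal C(B)).\tag{1.1}$$
2. They characterise splitting for certain classes of algebras [GLN, §6]. For $B=\mathcal W$, their criterion and their computation of the group cover all separable nuclear $A$ satisfying the UCT.
3. They prove a Voiculescu-type uniqueness theorem when $B$ has tracial rank zero and $A$ belongs to a class containing the unital classifiable simple algebras and the unital AH-algebras with a faithful trace [GLN, §§10–11]. This does not apply to $B=\mathcal W$.

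Ng and Wang [NW] extend the classification (1.1) to certain non-simple coronas. Hua and White [HW] prove a related norm uniqueness theorem for maps into II$_1$ factors, assuming the UCT.

### New results

Throughout, $B$ satisfies the following hypothesis.

**(H)** $B$ is separable, simple and non-unital, and has continuous scale. Its tracial state space $T$ is non-empty (and hence compact). If $a,b\in(B\otimes\mathcal K)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T$, then $a\precsim b$. Finally, $B$ has complemented partitions of unity (CPoU).

CPoU enters only through the quoted facts (T1) and (T2) in Section 2. Every non-unital, separable, simple, exact, stably finite, $\mathcal Z$-stable algebra with continuous scale satisfies (H). See [Rø] for comparison, and [CETWW, Theorem I] and [C+, §1.4] for CPoU. In particular, $\mathcal W$ satisfies (H).

Call $\varphi:A\to M(B)$ *essential* if $q\varphi$ is injective.

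**Theorem A.** *Let $A$ be separable, unital and exact.*

1. *Every continuous affine map $\gamma$ from $T$ to the faithful amenable tracial states of $A$ has the form $\gamma(\tau)=\tau\circ\varphi$ for a unital, essential, nuclear homomorphism $\varphi:A\to M(B)$.*
2. *Two unital, essential, nuclear homomorphisms $\varphi,\psi:A\to M(B)$ satisfy $\tau\varphi=\tau\psi$ for all $\tau\in T$ if and only if there are unitaries $u_n\in M(B)$ with*
$$u_n\varphi(a)u_n^*-\psi(a)\in B,\qquad \|u_n\varphi(a)u_n^*-\psi(a)\|\to0\qquad(a\in A).$$

The conditions on $\gamma$ are necessary, so this is a complete classification. Nuclearity of the maps is automatic if $A$ is nuclear, or if $B$ is nuclear [Ga, Proposition 3.2]. All traces on a nuclear algebra are amenable.

Let $\mathcal M$ be the uniform tracial completion of $B$, and let $\iota:M(B)\to\mathcal M$ be the inclusion. For $B=\mathcal W$ we have $\mathcal M=\mathcal R$.

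**Theorem B.** *Let $B$ be nuclear and let $A$ be any separable C\*-algebra.*

1. *$\iota_*:KK(A,M(B))\to KK(A,\mathcal M)$ is an isomorphism.*
2. *Homomorphisms $\theta,\theta':A\to\mathcal M$ with $\tau\theta=\tau\theta'$ for all $\tau\in T$ have the same $KK$-class.*

**Theorem C.** *Let $B$ be nuclear and let $A$ be separable and nuclear. With $\partial=q_*\iota_*^{-1}$, the sequence*
$$KK(A,B)\to KK(A,\mathcal M)\xrightarrow{\ \partial\ }\mathrm{Ext}(A,B)\to KK^1(A,B)\to KK^1(A,\mathcal M)$$
*is exact. A non-unital essential extension splits if and only if its class is $\partial[\theta]$ for a homomorphism $\theta:A\to\mathcal M$ such that every $\tau\theta^+$, $\tau\in T$, is faithful on $A^+$.*

*In particular, for every separable nuclear $A$,*
$$\mathrm{Ext}(A,\mathcal W)\cong KK(A,\mathcal R).$$
*The split extensions correspond exactly to the classes of injective homomorphisms $\theta:A\to\mathcal R$ with $1\notin\theta(A)$, and such a class depends only on the trace of $\theta$.*

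Under the UCT, $KK(A,\mathcal R)=\mathrm{Hom}(K_0(A),\mathbb R)$. Theorem C then gives back the computation and the splitting criterion of Lin and Ng. For general ideals the criterion takes the following form.

**Corollary D.** *Let $B$ be exact and $\mathcal Z$-stable, and let $A$ be separable and nuclear and satisfy the UCT. A non-unital essential extension $0\to B\to D\to A\to0$ splits if and only if there exist*

- *homomorphic sections $\sigma_i:K_i(A)\to K_i(D)$ for $i=0,1$, and*
- *a continuous affine map $\gamma$ from $T$ to the faithful tracial states of $A^+$,*

*such that $\tau_*\circ\sigma_0=\gamma(\tau)_*$ on $K_0(A)$ for all $\tau\in T$.*

Theorems A–C are the new results. Corollary D overlaps with [GLN, §6] for the classes treated there. I do not claim that $KK(A,\mathcal R)=\mathrm{Hom}(K_0(A),\mathbb R)$, or the statements in [LN] on quasidiagonal extensions, hold without the UCT.

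### Method

The UCT is replaced by an Eilenberg swindle. We take infinitely many approximations whose errors are summable in the uniform 2-norm. On their direct sum, the unilateral shift commutes with $A$ modulo a tracially small ideal. Homomorphisms into $M(B)$ then appear as cokernels of perturbations of this shift.

The trace-kernel viewpoint comes from Matui–Sato [MS] and Schafhauser [Sc], and $\sigma$-ideals come from Kirchberg [Ki]. Lemma 4.2 adapts the pure-state absorption arguments of Voiculescu, Kirchberg, Lin and Elliott–Kucerovsky.

## 2. The tracial setting

Index $\ell^2$ by $\{0,1,2,\dots\}$ and put
$$B_s=B\otimes\mathcal K(\ell^2),\quad L=M(B_s),\quad Q=L/B_s,\quad \mathcal N=\prod_{\tau\in T}\pi_\tau(B)''\,\bar\otimes\,\mathcal B(\ell^2).$$
Then $\mathcal B(\ell^2)\subset L\subset\mathcal N$. We write $q$ also for the map $L\to Q$, and $\tau$ for the normal trace $\tau\otimes\mathrm{Tr}$ on $\mathcal N$. Matrix algebras over these algebras are identified with the algebras themselves by a scalar unitary $(\ell^2)^m\cong\ell^2$. This preserves the traces.

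Let $S$ be the unilateral shift. Put $p_k=1\otimes e_{kk}$, $p=p_0$ and $r_n=\sum_{k\ge n}p_k$. We identify $pLp$ with $M(B)$. For $x\in\mathcal N$ define
$$\|x\|_2=\sup_{\tau\in T}\tau(x^*x)^{1/2},\qquad \nu(x)=\inf\{\|x-y\|+\|y\|_2:\ y\in\mathcal N\}.$$
Then $\nu(x)=\nu(x^*)\le\|x\|$ and $\nu(axb)\le\|a\|\nu(x)\|b\|$. If $P$ is a projection with $\tau(P)=1$ for all $\tau$, then
$$|\tau(Px)|\le\|xP\|_2\le\nu(x).\tag{2.1}$$
So $\nu$ is a norm, and it equals $\|\cdot\|_2$ on $p\mathcal Np$. By lower semicontinuity of the traces, strongly convergent series satisfy
$$\nu\Big(\sum x_n\Big)\le\sum\nu(x_n).\tag{2.2}$$

Let $\hat I$ be the $\nu$-closure of $B_s$ in $\mathcal N$. The inequalities above show that it is a C\*-algebra. Its idealiser $\hat L$ in $\mathcal N$ contains $L$, so $I=L\cap\hat I$ is an ideal of $L$. For $x\in\hat I$ and any approximate unit $(e_n)$ of $B_s$,
$$\nu(xr_n)\to0,\qquad \nu(x(1-e_n))\to0.\tag{2.3}$$

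Dini's theorem gives $p\in I$. The corner $\mathcal M=p\hat Ip$ is the uniform tracial completion of $B$. Indeed, truncation by Lipschitz functional calculus shows that the unit ball of $B$ is $\|\cdot\|_2$-dense in that of $p\hat Ip$. The same holds for matrices.

A bounded diagonal operator $\mathrm{diag}(x_k)$ with $x_k\in\mathcal M$ lies in $\hat L$. By (2.2), it lies in $\hat I$ if $\sum\|x_k\|_2<\infty$. For $\theta:A\to\mathcal M$ we write $\theta^\infty=\mathrm{diag}(\theta,\theta,\dots)$.

A map into $\mathcal M$ is *tracially nuclear* if it is a point-$\|\cdot\|_2$ limit of maps that factor through matrix algebras by completely positive contractions. We use three known facts, for $A$ separable and unital.

**(T1)** [C+, Theorem D, Theorem 9.3 and §9.2]. The assignment $\theta\mapsto(\tau\mapsto\tau\theta)$ is a bijection between the following two sets:

- unital tracially nuclear homomorphisms $A\to\mathcal M$, modulo approximate unitary equivalence in $\|\cdot\|_2$;
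- continuous affine maps from $T$ to the uniformly amenable tracial states of $A$.

For exact $A$, amenable traces are uniformly amenable [Br, Theorem 4.3.3].

**(T2)** [CETW, Proposition 2.1]. In $\ell^\infty(\mathcal M)/\{(x_n):\|x_n\|_2\to0\}$, every unitary in the commutant of a separable self-adjoint set equals $e^{ih}$ for a self-adjoint $h$ in that commutant with $\|h\|\le\pi$.

**(T3)** [C+, Theorem 1.2]. If $B$ is nuclear, then $\mathrm{id}_{\mathcal M}$ is tracially nuclear.

**Lemma 2.1.** *Let $\theta,\theta':A\to\mathcal M$ be unital tracially nuclear homomorphisms with the same traces. There are a unitary $Z$ and a bounded self-adjoint $H$, both diagonal with entries in $\mathcal M$, such that for all $a\in A$,*
$$Z\theta^\infty(a)-\theta'^\infty(a)Z\in\hat I,\qquad [H,\theta^\infty(a)]\in\hat I,\qquad SZ-ZSe^{iH}\in\hat I.$$

*Proof.* Take increasing finite sets $F_k\subset A$ with dense union. By (T2) and an argument by contradiction, there are increasing finite sets $F_k'\supset F_k$ and decreasing numbers $\delta_k\in(0,2^{-k})$ with the following property. If a unitary $u\in\mathcal M$ satisfies $\|[u,\theta(a)]\|_2<2\delta_k$ on $F_k'$, then there is a self-adjoint $h\in\mathcal M$ with
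$$\|h\|\le\pi,\qquad\|u-e^{ih}\|_2<2^{-k},\qquad\|[h,\theta(a)]\|_2<2^{-k}\quad(a\in F_k).$$

By (T1), choose unitaries $u_k$ with $\|u_k\theta(a)-\theta'(a)u_k\|_2<\delta_k$ on $F_k'$. Apply the property to $u_{k+1}^*u_k$ to obtain $h_k$. Put $Z=\mathrm{diag}(u_k)$ and $H=\mathrm{diag}(h_k)$. Then $SZ-ZSe^{iH}=S\,\mathrm{diag}(u_k-u_{k+1}e^{ih_k})$. All three assertions follow from summability, first for $a\in\bigcup F_k$ and then by continuity. ∎

A *model* of a homomorphism $\theta:A\to\mathcal M$ is a homomorphism $\Pi:A\to\hat L$ together with an isometry $V\in\hat L$ such that
$$\Delta(a):=\Pi(a)V-V\theta^\infty(a)\in\hat I\qquad(a\in A).$$
The model is *in $L$* if $\Pi(A)\subset L$ and $V\in L$. Every $b\in\mathcal B(\ell^2)$ commutes with $\theta^\infty(A)$, so
$$[VbV^*,\Pi(a)]=Vb\,\Delta(a^*)^*-\Delta(a)\,bV^*\in\hat I.\tag{2.4}$$

**Lemma 2.2.** *Every unital tracially nuclear homomorphism $\theta:A\to\mathcal M$ has a model in $L$ for which $\Pi$ is a unital representation $A\to\mathcal B(\ell^2)$.*

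*Proof.* Approximate $\theta$ by $\eta\rho$, where $\rho:A\to M_d$ and $\eta:M_d\to\mathcal M$ are completely positive contractions. Write $\eta(m)=X^*(m\otimes1_d)X$ for a contractive column $X$ over $\mathcal M$. After a small perturbation in $\|\cdot\|_2$, $X$ has entries in $B$.

By Stinespring's theorem, $\eta\rho=W^*\sigma(\cdot)W$. Here $\sigma$ is a unital representation on a separable Hilbert space $\mathcal H$, and $W:B\to\mathcal H\otimes B$ is an adjointable contraction. Add to $\sigma$ a unital representation on $\ell^2$. Add to $W$ the component $\xi\otimes(1-W^*W)^{1/2}$, where $\xi\in\ell^2$ is a unit vector. This makes $W$ an isometry. Since $\theta$ is unital, it changes the compression only slightly in $\|\cdot\|_2$.

We obtain unital representations $\sigma_k$ on $\ell^2$ and isometries $V_k:B\to\ell^2\otimes B$ such that $\theta_k=V_k^*\sigma_k(\cdot)V_k$ converges pointwise to $\theta$ in $\|\cdot\|_2$. Then
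$$|\sigma_k(a)V_k-V_k\theta(a)|^2=\theta_k(a^*a)-\theta(a)^*\theta_k(a)-\theta_k(a)^*\theta(a)+\theta(a^*a),$$
so $\|\sigma_k(a)V_k-V_k\theta(a)\|_2\to0$. Pass to a subsequence along which these norms are summable for all $a$ in a countable dense set. Take $\Pi=\bigoplus\sigma_k$ and $V=\bigoplus V_k$, identify $\bigoplus\ell^2$ with $\ell^2$, and apply (2.2). ∎

## 3. Comparison

We use the following standard consequence of quasicentral approximate units [Ar].

**(P)** Let $D$ have an approximate unit $(e_k)$ with $e_{k+1}e_k=e_k$. Let finite sets $X_n\subset M(D)$ and integers $k_n$ be given for $n\ge1$. Then there are commuting positive contractions $g_0,g_1,\ldots\in D$ such that $\sum g_n^2=1$ strictly, $g_ng_m=0$ for $|n-m|\ge2$, and
$$g_ne_{k_n}=0,\qquad\|[g_n^{1/2},x]\|<2^{-n}\qquad(n\ge1,\ x\in X_n).$$

For $z\in L_+$, let $d_\tau(z)$ be the trace of its support projection. If $z\ne0$, then $\inf_\tau d_\tau(z)>0$, by simplicity of $B$ and compactness of $T$.

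**Lemma 3.1.** *For $m\ge1$ and $\alpha,\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $x=x^*\in B_s$ has $\nu(x)<\eta$, and that $z\in L_+$ has $d_\tau(z)\ge\alpha$ for all $\tau$. Then there are $c_1,\dots,c_m\in\overline{zB_s}$ with $c_j^*c_k=\delta_{jk}(|x|-\varepsilon)_+$.*

*Proof.* The spectral projection $P$ of $|x|$ for $(\varepsilon/2,\infty)$ has finite trace, and
$$\tfrac\varepsilon2\,\tau(P)^{1/2}\le\tau(Px^2P)^{1/2}\le\eta\,\tau(P)^{1/2}+\eta.$$
For small $\eta$ this gives $m\tau(P)<\alpha$ for all $\tau$. If $b\in B_s$ is strictly positive, then $d_\tau(zbz)=d_\tau(z)$. Strict comparison gives $(|x|-\varepsilon/2)_+\otimes1_m\precsim zbz$. By Rørdam's lemma, $(|x|-\varepsilon)_+\otimes1_m=c^*c$ for a row $c$ with entries in $\overline{zB_s}$. ∎

**Lemma 3.2.** *Let $y\in L$ and $f\in I$ be positive contractions with $\|q(y)\|=1$. There are $c_1,c_2,\ldots\in L$ with $q(yc_j)=q(c_j)$ and $q(c_j^*c_k)=\delta_{jk}q(f)$.*

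*Proof.* Fix an approximate unit of $B_s$ as in (P). Given $k$ and $\varepsilon\in(0,1)$, choose $l>k$ such that $d=e_l-e_k$ satisfies $\|dyd\|>1-\varepsilon$. Put $z=(dyd-1+\varepsilon)_+\ne0$. Every contraction $c\in\overline{zB_s}$ satisfies
$$c^*(1-d^2)c+c^*d(1-y)dc\le\varepsilon.$$
Hence $\|(1-y)c\|\le\|(1-d)c\|+\|(1-y)dc\|\le2\sqrt\varepsilon$.

Using disjoint intervals $[k,l]$, we obtain pairwise orthogonal non-zero elements $z_{n,j}\in(B_s)_+$ for $1\le j\le n$. They satisfy $e_nz_{n,j}=0$, and $\|(1-y)c\|\le2^{-n}$ for all contractions $c\in\overline{z_{n,j}B_s}$.

By (2.3) and (P), we can choose $(g_n)$ such that $f-\sum g_nfg_n\in B_s$ and the numbers $\nu(g_nfg_n)$, $n\ge1$, lie below any prescribed positive bounds. Lemma 3.1 then gives $c_{n,j}\in\overline{z_{n,j}B_s}$ with
$$c_{n,j}^*c_{n,j}=(g_nfg_n-2^{-n})_+\le g_n^2.$$
These elements have orthogonal ranges, and $e_nc_{n,j}=0$. So $c_j=\sum_{n\ge j}c_{n,j}$ converges strictly. The errors in the required identities are norm-convergent series in $B_s$. ∎

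## 4. Two lemmas on corona algebras

An ideal $\mathcal J$ of a C\*-algebra $\mathcal E$ is a *$\sigma$-ideal* if, for every separable subalgebra $Y\subset\mathcal E$, some positive contraction $e\in\mathcal J$ commutes with $Y$ and acts as a unit on $Y\cap\mathcal J$.

Put
$$E=\ell^\infty(L)/c_0(B_s).$$
This is the corona algebra of $c_0(B_s)$, and it contains $L$ as the constant sequences. An identity in $E$ holds modulo $B_s$ in every coordinate, and it also holds asymptotically in norm.

Let $E_0$ be the kernel of the coordinatewise map $q:E\to\ell^\infty(Q)$. Let $J\subset E$ be the ideal represented by the sequences $(x_n)$ in $I$ with $\nu(x_n)\to0$. Put $J_0=J\cap E_0$.

**Lemma 4.1.** *$q(I)$ is a $\sigma$-ideal of $Q$, and $J$ and $J_0$ are $\sigma$-ideals of $E$.*

*Proof.* For $q(I)$ let $D=B_s$. For $J$ let $D=c_0(B_s)$, and put $\nu((x_n))=\sup_n\nu(x_n)$. In both cases the preimage $\tilde{\mathcal J}$ of the ideal is the $\nu$-closure of $D$ in $M(D)$.

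Let sequences $y_i\in M(D)$ and $z_i\in\tilde{\mathcal J}$ be given. Choose positive contractions $f_n\in\tilde{\mathcal J}$ with $\|[f_n,y_i]\|<2^{-n}$ and $\|(1-f_n)z_i\|<2^{-n}$ for $i\le n$. Choose $k_n$ with $\nu((1-e_{k_n})f_n)<2^{-n}$. Apply (P) with $X_n=\{y_i,z_i:i\le n\}$, and put
$$e=\sum_{n\ge1}g_nf_ng_n.$$
This is a positive contraction, and it lies in $\tilde{\mathcal J}$ by (2.2). Both $[e,y_i]$ and $(1-e)z_i$ are series in $D$ whose terms are $O(2^{-n})$, so they lie in $D$. This proves the first two assertions.

The ideal $E_0$ is also a $\sigma$-ideal: in the $n$th coordinate, take a sufficiently late element of a quasicentral approximate unit of $B_s$. Given $Y$, choose $e\in J$ for $Y$, and then $e'\in E_0$ for $C^*(Y,e)$. The product $ee'$ works for $J_0$. ∎

**Lemma 4.2.** *Let $\mathcal E$ be the corona of a $\sigma$-unital algebra $D$, and let $\mathcal J\subset\mathcal E$ be a $\sigma$-ideal. Let $A$ be separable and unital, and let $\Pi:A\to\mathcal E$ be a unital nuclear homomorphism. Let $d\in\mathcal E$ be a positive contraction commuting with $\Pi(A)$. Assume:*

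*(∗) For every $h\in A_+$ of norm one and every positive contraction $f\in\mathcal J$, there are $c_1,c_2,\ldots\in\mathcal E$ with $d\Pi(h)c_j=c_j$ and $c_j^*c_k=\delta_{jk}f$.*

*Then for every $e\in\mathcal J_+$ commuting with $\Pi(A)$, there is $v\in\mathcal E$ commuting with $\Pi(A)$ such that $dv=v$ and $v^*v=e$.*

*Proof.* **Pure states.** Let $\lambda$ be a pure state of $A$, with left kernel $N_\lambda$. By separability, $N_\lambda=\overline{A(1-h)}$ for a positive contraction $h$, and $\lambda(h)=1$. The elements given by (∗) for this $h$ satisfy $dc_j=c_j$ and $\Pi(h)c_j=c_j$. Hence $\Pi(N_\lambda)c_j=0$. Since $\ker\lambda=N_\lambda+N_\lambda^*$,
$$c_j^*\Pi(a)c_k=\delta_{jk}\lambda(a)f.$$

Suppose that $c$ and $c'$ arise in this way from inequivalent pure states $\lambda$ and $\lambda'$. Given $a\in A$, Kadison transitivity provides $b=b^*\in A$ with $1-b\in N_{\lambda'}$ and $ba^*\in N_\lambda$. Thus $c^*\Pi(a)c'=c^*\Pi(ab)c'=0$.

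**Approximate solutions.** The map $\Pi$ is a pointwise limit of finite sums
$$\Psi_n(a)=\sum_{l\in\Lambda_n}\sum_{i,j}\lambda_l(b_{li}^*ab_{lj})\,x_{li}^*x_{lj},$$
where $b_{li}\in A$, $x_{li}\in\mathcal E$ and the $\lambda_l$ are pure states. To see this, approximate $\Pi$ by a map that factors through $M_k$. The map $A\to M_k$ corresponds to a positive functional on $M_k(A)$, which we approximate by a positive combination of pure states. Each pure state of $M_k(A)$ has the form $a\otimes e_{ij}\mapsto\lambda(b_i^*ab_j)$. For the map $M_k\to\mathcal E$, take a square root of its Choi matrix.

We may assume that the sets $\Lambda_n$ are disjoint, and that any two of the $\lambda_l$ are equal or inequivalent. Choose a positive contraction $f\in\mathcal J$ that acts as a unit on all the $x_{li}e^{1/2}$. The first step gives elements $c_l=dc_l$ with $c_l^*\Pi(a)c_{l'}=\delta_{ll'}\lambda_l(a)f$. Put
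$$v_n=\sum_{l\in\Lambda_n}\sum_i\Pi(b_{li})\,c_l\,x_{li}e^{1/2}.$$
Then $dv_n=v_n$, and $v_n^*v_m=0$ for $n\ne m$. Moreover,
$$v_n^*\Pi(a)v_n=e^{1/2}\Psi_n(a)e^{1/2}\to e\Pi(a).$$
In particular $v_n^*v_n\to e$. Expanding $[\Pi(a),v_n]^*[\Pi(a),v_n]$ shows that $[\Pi(a),v_n]\to0$.

**Gluing.** Let $(y_i)$ be dense in $\Pi(A)$. Pass to a subsequence such that the elements
$$v_n^*v_n-e,\qquad v_n^*v_{n\pm1},\qquad(1-d)v_n,\qquad[v_n,y_i]\ \ (i\le n)$$
have norm less than $2^{-n}$. Lift $e,d,y_i$ and the bounded sequence $(v_n)$ to $M(D)$, keeping their names. Choose $k_n$ such that each displayed element $x$ satisfies $\|(1-e_{k_n})x\|<2^{-n}$. Apply (P) with $X_n=\{d\}\cup\{y_i,v_i:i\le n+1\}$, and put
$$v=\sum_{n\ge1}g_n^{1/2}v_ng_n^{1/2}.$$
The even and odd terms form orthogonal sums, so the series converges strictly.

In $v^*v$, only terms with $|n-m|\le1$ occur. The $(n,m)$ term is within $O(2^{-n})$ of $g_ng_mv_n^*v_m$, and hence of $\delta_{nm}g_n^2e$. So $v^*v-e\in D$. Likewise, $(1-d)v$ and $[v,y_i]$ are series in $D$ with terms $O(2^{-n})$. The image of $v$ in $\mathcal E$ is the required element. ∎

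## 5. Cancellation

Fix a separable unital $A$ and a unital nuclear homomorphism $\Pi:A\to L$. Put
$$E^\Pi=E\cap\Pi(A)',\qquad G=q(I)\cap q\Pi(A)'.$$
Lemma 4.1 gives two lifting properties.

**(L1)** If $x\in E$ commutes with $\Pi(A)$ modulo $J$, then $x$ agrees modulo $J$ with an element of $E^\Pi$. That element can be taken self-adjoint, skew-adjoint or contractive if $x$ is.

Indeed, take $(1-e)x$, where $e\in J$ is chosen for $C^*(x,\Pi(A))$.

**(L2)** $q(E^\Pi\cap J)=\ell^\infty(G)$.

Indeed, lift an element of $\ell^\infty(G)$ to a bounded sequence in $I$. By (2.3), we can change each term by an element of $B_s$ to obtain a lift $x\in J$. Then $[x,\Pi(A)]\subset J_0$, and we multiply $x$ by $1-e$ for a suitable $e\in J_0$.

We need two notions of largeness.

- A projection $R\in G$ is *essential* if $a\mapsto Rq\Pi(a)$ is injective.
- A projection $P\in E$ is *thick* if $P-P^0\in J$ for some $P^0=(P_n^0)$ that commutes with $\Pi(A)$ modulo $J$, where the $P_n^0\in L$ are projections equivalent to $p$ and
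$$\liminf_n\ \inf_{\tau\in T}\ \tau(P_n^0\Pi(a))>0\qquad(0\ne a\in A_+).$$

Both notions are preserved when we add a summand to $\Pi$ and add $0$ to the projection.

**Lemma 5.1.**

*(a) Let $R\in G$ be essential and let $e\in M_m(G)_+$. There is a row $v$ over $G$ with $Rv=v$ and $v^*v=e$. Consequently, any sequence of essential projections is a properly infinite full projection of $\ell^\infty(G)$.*

*(b) Let $P$ be thick, let $x\in J$, and let $e\in(E^\Pi\cap J_0)_+$. There is $v\in E^\Pi$ with $Pv=v$, $xv=0$ and $v^*v=e$.*

*Proof.* (a) Apply Lemma 4.2 in $M_m(Q)\cong Q$, to $q\Pi^{\oplus m}$ and $d=R\oplus0$. Since $R$ is essential, $\|Rq\Pi(h)\|=\|h\|$. So Lemma 3.2 gives (∗). For the last sentence, apply this in each coordinate, noting that $\|v\|^2=\|e\|$.

(b) Choose a positive contraction $u\in J$ that commutes with $\Pi(A)$ and $P^0$, and acts as a two-sided unit on $x$, $P-P^0$ and $[P^0,\Pi(A)]$. Then $d=(1-u)P^0$ is a positive contraction in $E^\Pi$. The equation $dv=v$ implies $P^0v=v$ and $uv=0$, and hence $Pv=v$ and $xv=0$. By Lemma 4.2, it suffices to verify (∗) for $\mathcal J=J_0$.

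Lift $d\Pi(h)$ to positive contractions $y_n\in L$. Lift $f$ to positive contractions $f_n\in B_s$ with $\nu(f_n)\to0$. Fix $m\ge1$ and put
$$z_n=(y_n-1+1/m)_+,\qquad b=(h-1+1/m)_+\ne0.$$
The map $a\mapsto P^0\Pi(a)$ is a homomorphism modulo $J$, so $\nu(z_n-P_n^0\Pi(b))\to0$. By (2.1),
$$d_\tau(z_n)\ge\tau(P_n^0z_n)\ge\tau(P_n^0\Pi(b))-\nu(z_n-P_n^0\Pi(b)).$$
For large $n$, the right side is bounded below by a positive constant independent of $n$ and $\tau$.

Lemma 3.1 now gives an index $n_m$ and, for $n\ge n_m$, elements $c_{n,1},\dots,c_{n,m}\in\overline{z_nB_s}$ with $c_{n,j}^*c_{n,k}=\delta_{jk}(f_n-1/m)_+$. They satisfy $\|(1-y_n)c_{n,j}\|\le1/m$. Take $(n_m)$ strictly increasing, use these elements for $n_m\le n<n_{m+1}$, and let all other $c_{n,j}$ be $0$. Then the elements $c_j=(c_{n,j})_n$ satisfy (∗). ∎

The *cokernel* of an isometry $s$ is the projection $1-ss^*$.

**Proposition 5.2.** *Let $s_1,s_2\in E^\Pi$ be isometries with $s_1-s_2\in J$, and let $P_1,P_2$ be their cokernels. Suppose that $q(P_1)$ and $q(P_2)$ are sequences of essential projections in $G$, and that $P_2$ is thick. Then $P_1$ and $P_2$ are Murray–von Neumann equivalent in $E^\Pi$.*

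*Proof.* **Step 1: reduction to $s_1-s_2\in J_0$.** The element $w=q(s_2s_1^*)$ lies in $1+\ell^\infty(G)$. It is a partial isometry from $1-q(P_1)$ to $1-q(P_2)$. So $q(P_1)$ and $q(P_2)$ have the same class in $K_0(\ell^\infty(G))$. Both are properly infinite and full, by Lemma 5.1(a). By Cuntz's theorem [Cu], there is a partial isometry $z\in\ell^\infty(G)$ from $q(P_1)$ to $q(P_2)$. The unitary $w+z$ satisfies $(w+z)q(s_1)=q(s_2)$.

The corner of $\ell^\infty(G)$ defined by $q(P_1)$ is full and properly infinite. Its unitaries therefore represent every class in $K_1(\ell^\infty(G))$. After multiplying $z$ on the right by one of them, we may assume that $[w+z]=0$ in $K_1$.

Then $(w+z)\oplus1_{m-1}$ is a product of exponentials for some $m$. By (L2), it lifts to a unitary $u\in1+M_m(E^\Pi\cap J)$. We have
$$u(s_1\oplus1_{m-1})-s_2\oplus1_{m-1}\in M_m(J_0).$$
These two isometries have cokernels $u(P_1\oplus0)u^*$ and $P_2\oplus0$. Replacing $\Pi$ by $\Pi^{\oplus m}$, we may therefore assume that $s_1-s_2\in J_0$.

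**Step 2: a homotopy.** By Lemma 4.1, there is a positive contraction $f\in E^\Pi\cap J_0$ with $(s_1-s_2)f=s_1-s_2$. Lemma 5.1(b) gives $v\in E^\Pi$ with
$$v^*v=f,\qquad P_2v=v,\qquad(s_1-s_2)^*v=0.$$
Thus $s_1^*v=s_2^*v=0$. For $i=1,2$, the formula
$$s_i(1-tf)^{1/2}+t^{1/2}v\qquad(0\le t\le1)$$
defines a norm-continuous path of isometries in $E^\Pi$ starting at $s_i$. The two paths end at the same point. Hence $P_1$ and $P_2$ are homotopic projections in $E^\Pi$, and so they are equivalent. ∎

## 6. Proof of Theorem A(2)

Approximately unitarily equivalent maps have the same traces. Conversely, suppose that $\tau\varphi=\tau\psi$ for all $\tau$.

Apply Lemma 2.1 to $\iota\varphi$ and $\iota\psi$. Approximate the diagonal entries of the resulting operators by elements of $B$, with the same norm bounds and with summable errors in $\|\cdot\|_2$. This gives diagonal operators $Z',H'\in L$, with $H'$ self-adjoint. Modulo $I$, $Z'$ is unitary and the three relations of Lemma 2.1 hold.

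The compression $x\mapsto S^{*n}xS^n$ is multiplicative on lower triangular operators. It fixes $S$, $\varphi^\infty(a)$ and $\psi^\infty(a)$. By (2.3), $(S^{*n}xS^n)_n\in J$ for every $x\in I$. Define elements of $E$ by
$$Z=(S^{*n}Z'S^n)_n,\qquad H=(S^{*n}H'S^n)_n.$$
Modulo $J$, the element $Z$ is unitary and
$$Z\varphi^\infty(a)\equiv\psi^\infty(a)Z,\qquad[H,\varphi^\infty(a)]\equiv0,\qquad ZSe^{iH}Z^*\equiv S.\tag{6.1}$$

Let $\Pi=\varphi^\infty\oplus\psi^\infty:A\to M_2(L)\cong L$. This is unital and nuclear. By (L1), $E^\Pi$ contains a self-adjoint $H_1$ and a skew-adjoint $Y$ such that, modulo $J$,
$$H_1\equiv H\oplus0,\qquad Y\equiv\begin{pmatrix}0&-Z^*\\ Z&0\end{pmatrix}.$$
Since $Y^2\equiv-1$, the unitary $U=\exp(\frac\pi2Y)\in E^\Pi$ satisfies $U\equiv Y$. Consider the isometries
$$s_1=U(S\oplus1)e^{iH_1}U^*,\qquad s_2=1\oplus S$$
in $E^\Pi$. By (6.1), $s_1\equiv1\oplus ZSe^{iH}Z^*\equiv s_2$.

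Their cokernels are $U(p\oplus0)U^*$ and $0\oplus p$. The images of both under $q$ are sequences of essential projections, because $\varphi$ and $\psi$ are essential. The projection $0\oplus p$ is thick, because $\inf_\tau\tau\psi(a)>0$ for $0\ne a\in A_+$.

By Proposition 5.2, there is a partial isometry in $E^\Pi$ from $p\oplus0$ to $0\oplus p$. Its $(2,1)$ entry is a unitary
$$w\in pEp=\ell^\infty(M(B))/c_0(B)$$
with $w\varphi(a)=\psi(a)w$ for all $a$. Lift $w$ to $(w_n)$. For large $n$, $w_n$ is invertible. The unitary $u_n=w_n|w_n|^{-1}$ differs from $w_n$ by an element of $B$ whose norm tends to zero. These unitaries have both required properties. ∎

## 7. Proof of Theorem A(1)

**Step 1: a representation.** By (T1), $\gamma$ is induced by a unital tracially nuclear $\theta:A\to\mathcal M$. Take a model $(\Pi,V)$ from Lemma 2.2. The representation $\Pi$ is nuclear because $A$ is exact.

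We enlarge $\Pi$ so that $G$ contains an essential projection. Embed $A$ unitally in $\mathcal O_2$ [KP]. The algebra $\mathcal C(B)$ is purely infinite and simple [Li], so there is an embedding $\omega:\mathcal O_2\to\mathcal C(B)$, possibly non-unital. By the Choi–Effros theorem and Kasparov's Stinespring theorem, there are a unital homomorphism $\Pi_0:\mathcal O_2\to L$ and an element $W\in Lp$ with
$$\omega=q(W^*\Pi_0(\cdot)W).$$
Since $\omega$ is multiplicative, $q(W)$ is a partial isometry and $q\Pi_0(b)q(W)=q(W)\omega(b)$ for $b\in\mathcal O_2$.

Replace $\Pi$ by $\Pi\oplus\Pi_0|_A$ and $V$ by the column $(V,0)^t$. This is still a model in $L$ with $\Pi$ nuclear. Now $R=0\oplus q(WW^*)$ is an essential projection in $G$.

**Step 2: shifts.** Suppose that $(b_n)$ is a bounded sequence in $\mathcal B(\ell^2)$ with $b_n=r_{k_n}b_nr_{k_n}$, where $k_n\to\infty$. By (2.3) and (2.4),
$$(Vb_nV^*)_n\ \text{ commutes with }\Pi(A)\text{ modulo }J.\tag{7.1}$$
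Put
$$t_n=1+V(S-1)r_nV^*,\qquad P_n^0=Vp_nV^*.$$
Then $t=(t_n)$ is an isometry with cokernel $P^0=(P_n^0)$, and it commutes with $\Pi(A)$ modulo $J$. By (2.1) and (2.3),
$$\sup_\tau|\tau(P_n^0\Pi(a))-\gamma(\tau)(a)|\le\nu(\Delta(a)p_n)\to0.\tag{7.2}$$
Every $\gamma(\tau)$ is faithful and $T$ is compact. So $P^0$ is thick.

**Step 3: correcting $t$.** We construct an isometry $s\in E^\Pi$ with $s-t\in J$ such that $q(1-ss^*)$ is a sequence of essential projections.

By (L1), choose a contraction $x\in E^\Pi$ with $x-t\in J$. Write $q(x)=(\bar x_n)$, and put $y_n=(1-R)\bar x_n$. Then $1-y_n^*y_n\in G_+$. By Lemma 5.1(a), $R$ dominates two orthogonal essential projections $R_1,R_2$, and there are $w_n\in R_1G$ with $w_n^*w_n=1-y_n^*y_n$.

Each $y_n+w_n$ is an isometry that differs from $\bar x_n$ by an element of $G$. Its cokernel lies in $G$ and dominates $R_2$, so it is essential. By (L2), we can change $x$ by an element of $E^\Pi\cap J$ so that $q(x)=(y_n+w_n)_n$.

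Now $1-x^*x\in J_0$. Replace $x$ by $xg(x^*x)$, where $g(\lambda)=\max(1,\lambda)^{-1/2}$. This changes $x$ by an element of $J_0$ and makes it a contraction. Lemma 5.1(b) gives $v\in E^\Pi$ with
$$v^*v=1-x^*x,\qquad P^0v=v,\qquad(x-t)^*v=0.$$
Then $v\in J_0$ and $x^*v=t^*v=0$. So $s=x+v$ is the required isometry.

Lift $s$ to a sequence $(s_n)$ that consists of isometries for large $n$, and put $P_n=1-s_ns_n^*$. Then
$$[P_n,\Pi(a)]\to0,\qquad\nu(P_n-P_n^0)\to0,$$
and $q(P_n)$ is essential. Apply Proposition 5.2 to $s$ and $t$, with $\mathbb C$ in place of $A$. It shows that $(P_n)\sim(P_n^0)$ in $E$. Hence $P_n\sim p$ in $L$ for all large $n$.

**Step 4: comparing different indices.** Let $k_n\le m_n$ with $k_n\to\infty$. We claim that $(P_{k_n})$ and $(P_{m_n})$ are equivalent in $E^\Pi$.

A cyclic permutation $c_n$ of the basis vectors indexed by $k_n,\dots,m_n$ satisfies
$$c_n\big(1+(S-1)r_{k_n}\big)=1+(S-1)r_{m_n}.$$
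Write $c_n=e^{ib_n}$, where $b_n=r_{k_n}b_nr_{k_n}$ is self-adjoint and $\|b_n\|\le\pi$. Then $e^{iVb_nV^*}t_{k_n}=t_{m_n}$. By (7.1) and (L1), $(Vb_nV^*)$ agrees modulo $J$ with a self-adjoint $H\in E^\Pi$. The isometries $e^{iH}(s_{k_n})$ and $(s_{m_n})$ satisfy the hypotheses of Proposition 5.2, and the claim follows.

Lifting partial isometries and arguing by contradiction, we obtain the following statement. For every finite $F\subset A$ and every $\varepsilon>0$, there is $N$ such that, whenever $m\ge k\ge N$, some partial isometry $w\in L$ from $P_k$ to $P_m$ satisfies $\|[w,\Pi(a)]\|<\varepsilon$ on $F$.

**Step 5: the limit.** Take increasing finite sets $F_j\subset A$ with dense union. By Step 4, choose large indices $n_1<n_2<\cdots$ and partial isometries $w_j$ from $P_{n_j}$ to $P_{n_{j+1}}$ with $\|[w_j,\Pi(a)]\|<2^{-j}$ on $F_j$. Let $W_1$ be a partial isometry from $p$ to $P_{n_1}$, and put $W_{j+1}=w_jW_j$. Define
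$$\varphi_j=W_j^*\Pi(\cdot)W_j:A\to M(B).$$
These maps are unital, completely positive and nuclear. They satisfy
$$\varphi_{j+1}(a)-\varphi_j(a)=W_{j+1}^*[\Pi(a),w_j]W_j.$$
So they converge pointwise in norm to a unital nuclear map $\varphi$. It is a homomorphism because $[P_n,\Pi(a)]\to0$. Each $q\varphi_j$ is an injective homomorphism, and so is isometric. Hence $\varphi$ is essential.

Finally, $\tau\varphi_j(a)=\tau(P_{n_j}\Pi(a))$. Write $P_n-P_n^0=P_n(P_n-P_n^0)+(P_n-P_n^0)P_n^0$. Then (2.1) gives
$$|\tau((P_n-P_n^0)\Pi(a))|\le2\|a\|\,\nu(P_n-P_n^0)\to0.$$
Together with (7.2), this shows that $\tau\varphi=\gamma(\tau)$. ∎

## 8. Proof of Theorem B

For separable $A$ and arbitrary $D$, the group $KK(A,D)$ is the inductive limit of the groups $KK(A,D_0)$ over separable subalgebras $D_0\subset D$. See [CGSTW, Appendix B].

**Lemma 8.1.** *The projection $p$ is full in $I$ and in $\hat I$.*

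*Proof.* In either algebra, the ideal generated by $p$ contains $B_s$. For $I$, apply Lemma 3.2 with $y=p$.

Now let $x=x^*\in\hat I$. Choose pairwise orthogonal non-zero $z_k\in B_+$ for $k\ge1$. Write $x=\sum_{k\ge0}x_k$, with convergence in $\nu$ and with self-adjoint $x_k\in B_s$. We can make $\nu(x_k)$ so small for $k\ge1$ that Lemma 3.1 gives $c_k\in\overline{z_kB_s}$ with $c_k^*c_k=(|x_k|-2^{-k})_+$. Put
$$x_k'=(x_k-2^{-k})_+-(-x_k-2^{-k})_+.$$
Then $|x_k'|=c_k^*c_k$ and $\|x_k-x_k'\|\le2^{-k}$. So $x'=\sum_{k\ge1}x_k'$ converges in $\nu$, and $x-x'\in B_s$.

Choose $\lambda_k>0$ such that $c=\sum\lambda_kc_k$ converges in norm. Let $c=w|c|$ be its polar decomposition in $\mathcal N$. Then $pw=w$ and $c^*c=\sum\lambda_k^2|x_k'|$. Hence $wx_k'\in B_s$ and $w^*wx_k'=x_k'$ for each $k$. It follows that $y=wx'$ lies in $\hat I$ and that $y^*py=(x')^2$. So $x'$, and hence $x$, lies in the ideal generated by $p$. ∎

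Every separable subalgebra of $I$ or $\hat I$ is therefore contained in a separable subalgebra in which $p$ is full. Morita invariance gives identifications
$$KK(A,M(B))=KK(A,I),\qquad KK(A,\mathcal M)=KK(A,\hat I).$$

Let $\mathcal J$ be an ideal in a unital C\*-algebra, and let $\Pi$ be a homomorphism from $A$ into that algebra. Let $s$ be an isometry with $1-ss^*\in\mathcal J$ and $[s,\Pi(A)]\subset\mathcal J$. The pair defines a Kasparov class $[\Pi,s]\in KK(A,\mathcal J)$ [Bl, §17]. This class is additive and natural. It is unchanged by norm-continuous homotopies of $s$ and by perturbations of $s$ from $\mathcal J$. We fix the sign so that $[\Pi,s]=[(1-ss^*)\Pi]$ when $s$ commutes with $\Pi(A)$.

Define the *index* of a model $(\Pi,V)$ of $\theta$ to be
$$\big[\Pi,\ 1+V(S-1)V^*\big].$$
By (2.4), this is a class in $KK(A,\hat I)$. For a model in $L$ it is a class in $KK(A,I)$.

In either group, the index does not depend on the model. Indeed, let $(\Pi_0,V_0)$ and $(\Pi_1,V_1)$ be two models. Then $\Pi_0\oplus\Pi_1$, together with the columns $(\cos t\,V_0,\ \sin t\,V_1)^t$ for $0\le t\le\pi/2$, is a norm-continuous path of models. Its endpoints give the two original cycles plus degenerate ones.

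The model $(\theta^\infty,1)$ has index $[\theta^\infty,S]=[\theta]$. So every model of $\theta$ has index $[\theta]$ in $KK(A,\hat I)$.

**Proof of (1).** By (T3) and Lemma 2.2, applied to $\theta^+$, every homomorphism $\theta:A\to\mathcal M$ has a model in $L$. Let $\kappa(\theta)\in KK(A,M(B))$ be its index. Independence of the model gives
$$\iota_*\kappa(\theta)=[\theta],\qquad\kappa(\theta\circ\alpha)=\alpha^*\kappa(\theta),\qquad\kappa(\iota\circ\varphi)=[\varphi].$$
Here $\alpha$ is any homomorphism from a separable algebra into $A$, and $\varphi$ is any homomorphism $A\to M(B)$. The last identity holds because $(\varphi^\infty,1)$ is a model in $L$.

Every class in $KK(A,\mathcal M)$ has the form $y\otimes_D[j]$, where $j:D\to\mathcal M$ is the inclusion of a separable subalgebra. This class equals $\iota_*(y\otimes_D\kappa(j))$. So $\iota_*$ is surjective.

Now let $j_0:D_0\to M(B)$ be the inclusion of a separable subalgebra, and suppose that $\iota_*(y\otimes_{D_0}[j_0])=0$. Then there is a separable $D$, with inclusions $D_0\xrightarrow{\alpha}D\xrightarrow{j}\mathcal M$, such that $\alpha_*y=0$. Since $[j_0]=\kappa(j\alpha)=\alpha^*\kappa(j)$,
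$$y\otimes_{D_0}[j_0]=\alpha_*y\otimes_D\kappa(j)=0.$$
So $\iota_*$ is injective.

**Proof of (2).** By (T3), Lemma 2.1 applies to $\theta^+$ and $\theta'^+$. Then $(\theta^\infty,Z^*)$ is a model of $\theta'$. Therefore
$$[\theta']=[\theta^\infty,Z^*SZ]=[\theta^\infty,Se^{iH}]=[\theta^\infty,S]=[\theta].$$
The third equality uses the homotopy $Se^{itH}$, $0\le t\le1$. ∎

## 9. Extensions

**Proof of Theorem C.** Since $A$ is nuclear, the extension $0\to B\to M(B)\to\mathcal C(B)\to0$ gives a six-term exact sequence in $KK^*(A,\cdot)$. This follows from [Bl, §19.5] by taking the limit over separable subextensions. Substituting (1.1) and Theorem B(1), for $A$ and for its suspension, gives the stated sequence.

Suppose that $\beta=q\varphi$ for a homomorphism $\varphi:A\to M(B)$. Then $\varphi^+$ is injective, and every $\tau\in T$ is faithful on $M(B)$. So $\theta=\iota\varphi$ has the stated faithfulness property, and $[\beta]=\partial[\theta]$.

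Conversely, suppose that $[\beta]=\partial[\theta]$, where every $\tau\theta^+$ is faithful. Theorem A(1), applied to $A^+$, gives a homomorphism $\varphi:A\to M(B)$ such that $\varphi^+$ is essential and $\tau\varphi=\tau\theta$ for all $\tau$. By Theorem B(2), $\iota_*[\varphi]=[\theta]$. Thus $q\varphi$ is a non-unital essential extension with the same $KK$-class as $\beta$. By (1.1), $\beta=q(u\varphi(\cdot)u^*)$ for a unitary $u\in M(B)$. So $\beta$ splits.

Finally, $\mathcal W$ is $KK$-contractible, so $\partial$ is an isomorphism when $B=\mathcal W$. The trace of $\mathcal R$ is faithful, so the condition on $\theta$ says that $\theta^+$ is injective. The last assertion is Theorem B(2). ∎

**Proof of Corollary D.** We first recover the $K$-theory of $M(B)$ from Theorem A (compare [GLN, §5]). The algebras $M_n(B)$ also satisfy (H).

*The trace pairing $K_0(M(B))\to\mathrm{Aff}(T)$ is an isomorphism.* Let $P,P'$ be projections over $M(B)$ with the same traces. Then $P\oplus1\oplus0$ and $P'\oplus1\oplus0$ define essential unital homomorphisms from $\mathbb C^2$. By Theorem A(2), these two projections are equivalent. By Theorem A(1), every continuous affine function $T\to(0,1)$ is the trace of a projection, and such functions generate $\mathrm{Aff}(T)$.

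*The group $K_1(M(B))$ vanishes.* Let $u$ be a unitary over $M(B)$. After adding an exponential with full essential spectrum as a direct summand, we may assume that $u$ defines an essential homomorphism from $C(\mathbb T)$. Let $\mu_\tau$ be its spectral measures. Apply Theorem A(1) to $C(\mathbb T\times[0,1])$ and the measures $\mu_\tau\times\mathrm{Leb}$. We obtain a unitary $u'$ and a self-adjoint $h$ that commute. By Theorem A(2), $[u]=[u']$. Both $u'e^{2\pi ih}$ and $e^{2\pi ih}$ have full essential spectrum and Haar distribution in every trace. Theorem A(2) therefore gives $[u']=0$.

Since $\mathrm{Aff}(T)$ is divisible, the UCT now gives
$$KK(A,M(B))\cong\mathrm{Hom}(K_0(A),\mathrm{Aff}(T)).\tag{9.1}$$

A splitting of the extension clearly provides $\sigma_0,\sigma_1$ and $\gamma$. Conversely, suppose that these are given. Let $\varrho:D\to A$ be the quotient map, $j:D\to M(B)$ the inclusion and $\beta$ the Busby map, so that $qj=\beta\varrho$.

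By the UCT, choose $x\in KK(A,D)$ inducing $(\sigma_0,\sigma_1)$. The class $\varrho_*x\in KK(A,A)$ induces the identity on $K$-theory, so it is invertible [Bl, 23.10.1]. Multiplying $x$ by the inverse of $\varrho_*x$, we may assume that $\varrho_*x=[\mathrm{id}_A]$.

Theorem A(1), applied to $A^+$ and $\gamma$, gives $\varphi:A\to M(B)$ such that $\varphi^+$ is essential and induces $\gamma$. The compatibility condition and (9.1) give $[\varphi]=j_*x$. Therefore
$$[q\varphi]=q_*j_*x=\beta_*\varrho_*x=[\beta].$$
By (1.1), $\beta$ is unitarily equivalent to $q\varphi$, so it splits. ∎
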